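\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\title{Resonances near the pressure line on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct surfaces with three hyperbolic funnels and curvature arbitrarily close to $-1$ which have infinitely many resonances almost on the line given by the topological pressure. The Jakobson--Naud prediction for the essential spectral gap therefore fails for surfaces of variable curvature. We also obtain closed negatively curved surfaces on which the error in the prime geodesic theorem has almost the exponent of the main term, whichever finitely many secondary terms are removed.
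\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complete orientable surface of negative curvature which, outside a compact set, is a non-empty finite union of hyperbolic funnels. The resolvent $(\Delta-\zeta(1-\zeta))^{-1}$ continues meromorphically to the plane, and its poles are the resonances of $X$. The essential spectral gap is measured by
\[
G(X)=\inf\{\sigma:\text{ only finitely many resonances have }\Re\zeta\geq\sigma\}.
\]
For an oriented closed geodesic $\gamma$ let $\ell_\gamma$ be its length, $\ell_\gamma^\sharp$ its primitive length, and $\Lambda_\gamma>1$ the expanding eigenvalue of its Poincar\'e map. The pressure $P(\beta)$ is the abscissa of convergence of $\sum_\gamma\Lambda_\gamma^{-\beta}e^{-\sigma\ell_\gamma}$. In curvature $-1$ we have $P(\beta)=\delta-\beta$, where $\delta$ is the dimension of the limit set.

If $P(1/2)<0$, the pressure bound states that
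\begin{equation}\label{pressure}
G(X)\leq\tfrac12+P(\tfrac12).
\end{equation}
Bounds of this type are due to Ikawa \cite{Ika}, Gaspard and Rice \cite{GR}, and Nonnenmacher and Zworski \cite{NZ}; see \cite{DV} for hyperbolic ends. They ignore all cancellation between closed geodesics. Using the method of Dolgopyat \cite{Dol}, Naud \cite{Nau} showed that \eqref{pressure} is strict in constant curvature, and Petkov and Stoyanov \cite{PS} did the same for obstacles. For gaps without the condition $P(1/2)<0$ see \cite{BD,Tao,CD}.

How much better than \eqref{pressure} is the truth? Jakobson and Naud \cite{JN} conjectured that $G(X)=\delta/2$ in constant curvature. This expresses square root cancellation, which in variable curvature predicts
\begin{equation}\label{JN}
G(X)=\tfrac12+\tfrac12P(1).
\end{equation}
The sharpness of \eqref{pressure} is discussed in the survey \cite[\S8]{Non}. Faure and Weich \cite{FW} discuss the analogue of \eqref{JN} as a conjecture for generic hyperbolic systems.

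The known lower bounds lie to the left of the predicted line. Guillop\'e and Zworski \cite{GZ3} found infinitely many resonances in a strip. In constant curvature Jakobson and Naud proved $G(X)\geq\delta(1-2\delta)/2$, and $G(X)\geq\delta/2-1/4$ for subgroups of arithmetic groups with $\delta>1/2$. For open baker's maps, Dyatlov and Jin \cite{DJ} gave examples in which their upper bound barely improves on the pressure bound, but they prove no lower bound for the spectral radius. To our knowledge no negatively curved surface was known to have infinitely many resonances a fixed distance to the right of the line \eqref{JN}. We show that \eqref{JN} can fail, and that \eqref{pressure} can be almost attained.

Throughout, $M$ is a large integer and
\[
L=\log M,\qquad \sinh w=\frac1{2\sinh(L/2)},\qquad\text{so that } w^2\sim M^{-1}.
\]
We write $X_M$ for the hyperbolic three-funnel surface whose boundary geodesics have length $2L$. This symmetric family was studied numerically in \cite{BW}.

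\begin{thm}\label{main}
For every sufficiently large $M$ there is a smooth compactly supported perturbation $X$ of $X_M$, with curvature $-1+O(M^{-1})$, such that
\[
G(X)\geq\tfrac12+P(\tfrac12)-CM^{-2}.
\]
Here $C$ is absolute, and $P(\beta)=\log2/\log M-\beta+O(M^{-1})$ for $0\leq\beta\leq1$.
\end{thm}

With $\delta=\log2/\log M$ we thus have $G(X)\sim\delta$ as $M\to\infty$, whereas \eqref{JN} predicts $G(X)\sim\delta/2$. The improvement on \eqref{pressure} is exponentially small in $1/\delta$. The theorem says nothing about constant curvature or generic metrics. It shows that some such hypothesis is needed, even in dimension two and under arbitrarily tight pinching.

There is a parallel question on a closed negatively curved surface. Let $h$ be the topological entropy and put
\[
\Psi(t)=\sum_{\ell_\gamma\leq t}\ell_\gamma^\sharp .
\]
Pollicott and Sharp \cite{PoS} proved that $\Psi(t)=e^{ht}/h+O(e^{(h-c)t})$ for some $c>0$. In constant curvature the error drops to $O(e^{3ht/4})$ once finitely many secondary terms are removed \cite{Ran}. In variable curvature no exponent below $1$ can take the place of $3/4$.

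\begin{thm}\label{closed}
Let $\e>0$. Every closed orientable surface of genus at least $4$ has a smooth metric of negative curvature such that
\[
\Psi(t)=\sum_jp_j(t)e^{\zeta_jt}+\Omega\big(e^{(1-\e)ht}\big)
\]
for every finite collection of complex numbers $\zeta_j$ and polynomials $p_j$.
\end{thm}

Both results rest on a metric whose length spectrum is explicit. A closed geodesic on a pair of pants is coded by a periodic sequence $s\in\{\pm1\}^{\Z/n\Z}$ of left and right turns (see Section \ref{sec:surface}). We put $\rho_j=(s_j-s_{j+1})/2\in\{0,\pm1\}$.

\begin{thm}\label{lengths}
Let $M$ be sufficiently large and $0\leq\theta\leq w^4$. There is a smooth compactly supported perturbation $X_{M,\theta}$ of $X_M$, with curvature $-1+O(M^{-1})$, on which every closed geodesic with code $s\in\{\pm1\}^{\Z/n\Z}$ satisfies
\[
\Lambda_\gamma=M^n,\qquad
\ell_\gamma=n(L+\theta)+w^2\sum_{j\bmod n}\ \sum_{k\in\Z}M^{-|k|}\rho_j\rho_{j+k}.
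\]
\end{thm}

Arithmetic formulas of this kind are familiar for the actions of cat maps \cite{Kea}. The observation that consecutive digits produce little cancellation at frequencies proportional to a power of $M$ is made for baker's maps in \cite{DJ}. The new point is that this structure can be realized exactly by a smooth Riemannian metric.

\begin{rem}
Section \ref{sec:cantor} solves a local inverse problem, in which a distance function is prescribed on a Cantor set of geodesics. Theorem \ref{lengths} is deduced from this in Section \ref{sec:surface}. In Section \ref{sec:sums} we bound smoothed exponential sums over closed geodesics from below. Theorems \ref{main} and \ref{closed} follow in Sections \ref{sec:trace} and \ref{sec:closed}.
\end{rem}

\section{Prescribing a distance function on a Cantor set}\label{sec:cantor}

This section contains the local construction. Let $V$ be a smooth real function on $[0,3]\times[-30,30]$, write $\|\cdot\|_j$ for the $C^j$ norm, and consider the metric
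\begin{equation}\label{metric}
dy^2+\big(\cosh y+w^2V(t,y/w)\big)^2dt^2 .
\end{equation}
For $V=0$ this is the hyperbolic metric in Fermi coordinates. Since $dy^2+f^2dt^2$ has curvature $-f_{yy}/f$, the curvature of \eqref{metric} is $-1+O(\|V\|_2)$. The graph $y=wx(t)$ has length $3+w^2\int_0^3\mathcal L\,dt$, where
\[
\mathcal L=w^{-2}\Big(\sqrt{(\cosh wx+w^2V)^2+w^2\dot x^2}-1\Big)=\tfrac12(\dot x^2+x^2)+V+O(w^2)
\]
is a smooth function of $(w,x,\dot x,V)$, also at $w=0$.

For $w=0$ and $V=0$ the extremals are $ae^{-t}+be^t$, with boundary values $Z_0(a,b)=(a+b,ae^{-3}+be^3)$. Let $\mathcal B=Z_0([-1,1]^2)$. By the contraction principle there is $\e_0>0$ such that, if $w,\|V\|_2\leq\e_0$, each $z\in\mathcal B$ is the pair of boundary values of a unique extremal $x_{V,z}$ near the linear one. As a function of $(t,z)$ it is $O(w^2+\|V\|_2)$-close to the linear one in $C^1$. Let $S_V(z)=\int_0^3\mathcal L\,dt$ be its action. Each derivative of $x_{V,z}$ and $S_V$ is bounded in terms of finitely many derivatives of $V$, uniformly in $w$. We also have
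\begin{equation}\label{variation}
\frac d{du}S_{V+uW}(z)=\int_0^3\frac{\partial\mathcal L}{\partial V}\,W\big(t,x_{V+uW,z}(t)\big)\,dt,
\qquad\frac{\partial\mathcal L}{\partial V}=1+O(w^2).
\end{equation}

For $s\in\{\pm1\}^\Z$ define
\[
a(s)=\frac{1-M^{-1}}2\sum_{k\geq0}s_{-k}M^{-k},\qquad
b(s)=\frac{1-M^{-1}}2\sum_{k\geq0}s_{k+1}M^{-k}.
\]

\begin{prop}\label{interp}
For each of the four values of $(s_0,s_1)$ let a smooth map $Z:[-\frac12,\frac12]^2\to\mathcal B$ and a function $S_*\in C^\infty(\mathcal B)$ be given, with
\[
\|Z-Z_0\|_1\ll w^2,\qquad\|S_*-S_0\|_4\ll w^2 .
\]
Put $z(s)=Z(a(s),b(s))$. If $M$ is large, there is $V\in C_c^\infty((1,2)\times(-30,30))$ with $\|V\|_2\ll w^2$ such that, for every $s$, the functions $S_V$ and $S_*$ have the same $2$-jet at $z(s)$.
\end{prop}

We begin with a single geodesic. Fix $\omega_0\in C_c^\infty(1,2)$ with $\omega_0\geq0$ and $\omega_0=1$ on $[\frac54,\frac74]$. Fix also $\chi\in C_c^\infty(-\frac1{30},\frac1{30})$ with $\chi=1$ on $[-\frac1{60},\frac1{60}]$. Given $V$ and $z$, let $Y(t)=\nabla_zx_{V,z}(t)\in\mathbb R^2$, and for a multi-index $\alpha$ put
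\[
W_\alpha(t,x)=\omega_0(t)\,Y(t)^\alpha\,\big(x-x_{V,z}(t)\big)^{|\alpha|}.
\]

\begin{lem}\label{step}
Let $N\geq4$ and $\|V\|_2\leq\e_0/2$. There is $m=m(N)$ such that the following holds, with constants depending only on $N$ and on a bound for $\|V\|_m$.
\begin{enumerate}
\item[(a)] Let $0<\mu\leq1$ and $|e_\alpha|\leq\eta\mu^{N-|\alpha|}$ for $|\alpha|<N$, where $\eta\mu$ is small enough. Then there is $W=\sum_{|\alpha|<N}c_\alpha W_\alpha$ with
\[
\partial^\alpha(S_{V+W}-S_V)(z)=e_\alpha,\qquad c_\alpha\ll\eta\mu^{N-\max(|\alpha|,1)}\qquad(|\alpha|<N).
\]
\item[(b)] Given any $e_\alpha$ with $|\alpha|=N$, there are $c_\alpha\ll\max|e_{\alpha'}|$ such that, for all small $\varrho>0$, adding
$\chi((x-x_{V,z})/\varrho)\sum_{|\alpha|=N}c_\alpha W_\alpha$
to $V$ changes $\partial^\alpha S_V(z)$ by $e_\alpha$ if $|\alpha|=N$, and by $0$ if $|\alpha|<N$.
\end{enumerate}
\end{lem}

\begin{proof}
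Let $e=\mathcal J(c)$ be the map from coefficients to derivatives in (a). By \eqref{variation} its differential at $0$ is block triangular with respect to the degree $j=|\alpha|$. The diagonal blocks are the Gram matrices
\begin{equation}\label{gram}
j!\int\frac{\partial\mathcal L}{\partial V}\,\omega_0\,Y^\alpha Y^{\alpha'}\,dt,\qquad|\alpha|=|\alpha'|=j .
\end{equation}
The vector $Y(t)$ is uniformly Lipschitz and close to $(\sinh(3-t),\sinh t)/\sinh3$. Its direction therefore sweeps out a fixed arc while $\omega_0=1$, and \eqref{gram} is uniformly positive definite. The second derivatives of $\mathcal J$ are bounded, so $\mathcal J$ has a Lipschitz inverse on a ball of uniform radius.

Let $2\leq j\leq N$, and write $c_{<j}$ for the components of degree less than $j$. If $c_{<j}=0$, then $W$ vanishes to order $j$ along $x_{V,z}$. This curve remains an extremal for $V+uW$, and \eqref{variation} gives $e_{<j}=0$. The inverse function theorem on this subspace shows that, conversely, $e_{<j}=0$ implies $c_{<j}=0$. As the inverse is Lipschitz, we get $|c_{<j}|\ll|e_{<j}|\ll\eta\mu^{N-j+1}$ in general. This proves (a).

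In (b) the perturbation vanishes to order $N\geq3$ along $x_{V,z}$. It is $C^2$-small for small $\varrho$, and it changes neither $x_{V,z}$ nor $Y$. By \eqref{variation} its effect in degree $N$ is exactly multiplication by the matrix \eqref{gram}, and it has no effect in lower degrees.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
A \emph{cell} of level $k\geq0$ is a set of sequences with prescribed $s_{-k},\dots,s_{k+1}$. The whole space is the cell of level $-1$. For each cell $Q$ choose $s_Q\in Q$ and put $z_Q=z(s_Q)$. At level $k$ we write $\mu=M^{-k}$.

If $s,s'$ lie in the same cell of level $k-1$, each of $a(s)-a(s')$ and $b(s)-b(s')$ is within $O(\mu/M)$ of $0$ or $\pm\mu$. Hence, for $\|V\|_2\ll w^2$ and $1\leq t\leq2$,
\begin{equation}\label{sep}
\mu/10\leq|x_{V,z(s)}(t)-x_{V,z(s')}(t)|\leq10\mu ,
\end{equation}
where the lower bound requires that $s,s'$ lie in different cells of level $k$. Here we used $e^{-2}>1/10$ and $e^2+e^{-2}<10$.

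We shall construct functions $V_Q$, starting from $0$ at level $-1$, and integers $4=N_0\leq N_1\leq\cdots$ such that, at level $k$,
\begin{equation}\label{jets}
\partial^\alpha(S_{V_Q}-S_*)(z_Q)=0\qquad(|\alpha|<N_k).
\end{equation}
If $Q'$ is the parent of $Q$, we put
\[
W_Q=V_Q-V_{Q'},\qquad x_Q=x_{V_{Q'},z_Q},\qquad\widetilde W_Q=\chi\big((x-x_Q(t))/\mu\big)W_Q .
\]

{\bf Steps of a fixed order $N$.} Suppose \eqref{jets} holds for $Q'$ with order $N$. Since $|z_Q-z_{Q'}|\ll\mu$, Taylor's formula shows that the derivatives of $S_*-S_{V_{Q'}}$ at $z_Q$ satisfy the hypothesis of Lemma \ref{step}(a) with $\eta\ll_N\|S_*-S_{V_{Q'}}\|_N$. At level $0$ the same holds trivially, with $\mu=1$ and $N=4$. The lemma gives $W_Q$ with
\begin{equation}\label{size}
\|\widetilde W_Q\|_{N-2}\ll\eta\mu,\qquad\|W_Q\|_j\ll\eta\mu\,(1+\|V_{Q'}\|_j).
\end{equation}
The second constant depends also on $j$ and on a bound for $\|V_{Q'}\|_{j-1}$. Indeed, the Jacobi equation expresses $\ddot Y$ linearly in the second derivatives of $V_{Q'}$, so $\partial_t^jY$ is linear in its derivatives of order $j$.

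Suppose that we start at level $k_0$ from functions in a bounded subset of $C^\infty$, all of $C^2$ norm $O(w^2)$. As long as the $C^m$ norms have grown by at most $1$, the number $\eta$ is bounded, and step $k$ adds $O(M^{-k})$ to these norms. So for $k_0$ large the steps of order $N$ can be repeated indefinitely. By \eqref{size} and induction on $j$, the resulting functions form a bounded subset of $C^\infty$.

For $N=4$ we can start at level $-1$. In this case \eqref{variation} gives $\eta\ll w^2+\|V_{Q'}\|_m$, and step $k$ multiplies this quantity by $1+O(M^{-k})$. Thus $\eta\ll w^2$ at all levels, with an absolute constant.

{\bf Raising the order.} Suppose the order has reached $N$, and consider the bounded set of all $V_Q$ obtained by never raising it again. Lemma \ref{step}(b) corrects any one of them so that \eqref{jets} holds with order $N+1$. We use the same $\varrho$ for all of them, so small that the correction has $C^2$ norm at most $2^{-N}w^2$. The corrected functions again form a bounded set.

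We make this correction at a single level $k_0$, include it in $W_Q$, and continue with steps of order $N+1$. The correction vanishes to order $N$ along a curve within $O(\mu)$ of $x_Q$, so it contributes $O(\mu^2)$ to $\|\widetilde W_Q\|_{N-2}$. No constant here depends on $k_0$. We may therefore take $k_0$ so large that the correction and all later steps of order $N+1$ contribute at most $2^{1-N}w^2$ to each of
\[
\sum_k\max_{Q\text{ of level }k}\|W_Q\|_2,\qquad\sum_k\max_{Q\text{ of level }k}\|\widetilde W_Q\|_{N-2}.
\]
Doing this for $N=4,5,\dots$, we obtain $\|V_Q\|_2\ll w^2$ and
\begin{equation}\label{sum}
\sum_k\max_Q\|\widetilde W_Q\|_2\ll w^2,\qquad\sum_k\max_Q\|\widetilde W_Q\|_j<\infty\quad\text{for all }j.
\end{equation}

{\bf Gluing.} The function $\widetilde W_Q$ is supported in the tube $1\leq t\leq2$, $|x-x_Q(t)|\leq\mu/30$, and it equals $W_Q$ on the concentric half tube. By \eqref{sep}, cells with the same parent have disjoint tubes. Along $x_Q$ we have $|W_Q|+|\nabla W_Q|\ll\mu\|\widetilde W_Q\|_2\ll w^2\mu$. Thus $x_Q$ solves the Euler--Lagrange equation for $V_Q$ up to $O(w^2\mu)$, and
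\[
|x_{V_Q,z_Q}-x_Q|\ll w^2\mu .
\]
By this and \eqref{sep}, the curve $x_{V_Q,z_Q}$ and the tubes of all children of $Q$ lie strictly inside the half tube of $Q$. In particular all tubes of a given level are disjoint.

Let $V^{(k)}$ be the sum of $\widetilde W_Q$ over the cells of levels $0,\dots,k$. By \eqref{sum} it converges in $C^\infty$ to a function $V$ with $\|V\|_2\ll w^2$. If $Q$ has level $k$, then $V^{(k)}=V_Q$ on its half tube, so $S_{V^{(k)}}=S_{V_Q}$ near $z_Q$. Letting $Q$ shrink to $s$ in \eqref{jets} finishes the proof.
\end{proof}

\section{A surface with explicit length spectrum}\label{sec:surface}

We now deduce Theorem \ref{lengths}. The convex core of $X_M$ consists of two right-angled hexagons with sides alternately of length $L$ and $2w$. They are glued along the short sides, which we call seams.

A non-trivial free homotopy class is described by a cyclic sequence of $n$ seam crossings without backtracking. Between crossings $j-1$ and $j$ it follows a long side. We put $s_j=1$ if that side is on the right and $s_j=-1$ otherwise. Label the seams by $\Z/3\Z$. As the two hexagons induce opposite cyclic orders on the seams, a sequence $s\in\{\pm1\}^{\Z/n\Z}$ gives a closed path exactly when
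\begin{equation}\label{adm}
n\text{ is even and }\sum_{j\bmod n}(-1)^js_j\equiv0\pmod3 .
\end{equation}
We call such $s$ admissible. There are six choices for the initial oriented crossing, and the class of $\gamma$ arises from exactly $n\ell_\gamma^\sharp/\ell_\gamma$ pairs consisting of such a choice and an admissible $s$.

\subsection{Coordinates at a seam}
Given an oriented crossing, we work in the upper half-plane, with the seam on the unit circle, its midpoint at $i$, and the crossing directed upwards. Put
\begin{gather*}
D_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
T_r=\begin{pmatrix}\cosh r&\sinh r\\\sinh r&\cosh r\end{pmatrix},\\
\nu(a,b)=\begin{pmatrix}\sqrt{1+ab}&a\\b&\sqrt{1+ab}\end{pmatrix}.
\end{gather*}
The point with Fermi coordinates $(t,y)$ is $D_tT_{y/2}i$. The two adjacent boundary geodesics are the images of the imaginary axis under $T_{\pm w/2}$.

We identify the unit tangent bundle with $\mathrm{PSL}_2(\mathbb R)$ and give $\nu(a,b)D_\tau$ the coordinates $(a,b,\tau)$. The geodesic flow $\phi_u$ adds $u$ to $\tau$. The Liouville form, which is twice the upper left entry of $g^{-1}dg$, equals
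\[
d\tau+b\,da-a\,db .
\]
Left multiplication by $D_t$ sends $(a,b,\tau)$ to $(e^ta,e^{-t}b,\tau+t)$. Left multiplication by $T_r$ sends it to
\[
\big(a+r+O_3,\ b+r+O_3,\ \tau+r(b-a)+O_4\big),
\]
where $O_k$ denotes an analytic function of $(a,b,r)$ vanishing to order $k$ at the origin. Dropping these errors gives the affine map
\[
H_r(a,b,\tau)=(a+r,\ b+r,\ \tau+r(b-a)),
\]
which also preserves the Liouville form and commutes with the flow. Finally, the geodesic $\phi_u(a,b,0)$ reaches a given value of $t$ at time $u=t+O_2$, with $y=ae^{-t}+be^t+O_3$.

We shall change the metric so that $T_r$ is replaced by $H_r$. With $r=(s_0-s_1)w/2$ put
\[
\Pi_{s_0,s_1}=\phi_{-\theta}\,T_{s_1w/2}\,H_r\,T_{-s_0w/2}.
\]

\begin{lem}\label{scatter}
There is $V\in C_c^\infty((1,2)\times(-30,30))$ with $\|V\|_2\ll w^2$ for which \eqref{metric} has the following property. Let $s\in\{\pm1\}^\Z$, and suppose that the first two coordinates of $T_{-s_0w/2}v$ are
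\begin{equation}\label{entry}
\big(wa(s)-s_0w/2,\ wb(s)-s_0w/2\big).
\end{equation}
Then the geodesic which arrives as $u\mapsto\phi_u(v)$ leaves as $u\mapsto\phi_u(\Pi_{s_0,s_1}v)$, and this remains true to first order when $v$ is varied. The same holds for the opposite crossing, in its own coordinates.
\end{lem}

\begin{proof}
Let the hyperbolic geodesic of $v$ reach $t=0$ at time $u_0$, with $y=wx_0$. Let that of $\Pi_{s_0,s_1}v$ reach $t=3$ at time $u_3$, with $y=wx_3$. In the rescaled variables $(a/w,b/w,\tau/w^2)$, the map $\Pi_{s_0,s_1}$ differs from the identity by $O(w^2)$ in every $C^j$ norm on bounded sets. Hence $z=(x_0,x_3)$ is a function of $(a/w,b/w)$ which is $O(w^2)$-close to $Z_0$. The equation
\[
u_3-u_0=3+w^2S_*(z)
\]
then defines a function with $\|S_*-S_0\|_4\ll w^2$. The points \eqref{entry} correspond to $z=Z(a(s),b(s))$, with $Z$ as in Proposition \ref{interp}. Let $V$ be given by that proposition.

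Since $\Pi_{s_0,s_1}$ preserves the Liouville form, we have
\[
w^2\,dS_*=w\,(p_3\,dx_3-p_0\,dx_0),
\]
where $p_0,p_3$ are the $y$-components of the prescribed unit tangents. By the first variation formula, $S_V$ satisfies the same identity with the actual tangents. Equality of the $1$-jets at $z(s)$ therefore says that the geodesic with these endpoints has the prescribed length and tangents. Equality of the $2$-jets gives the statement to first order.

Reversing a vector and passing to the coordinates of the opposite crossing is the map $\iota(a,b,\tau)=(-b,-a,-\tau)$. It conjugates $T_r,H_r,\phi_u$ to $T_{-r},H_{-r},\phi_{-u}$, so
\[
\iota\,\Pi_{s_0,s_1}^{-1}\,\iota=\Pi_{-s_1,-s_0}.
\]
The reversed sequence $s'_j=-s_{1-j}$ has $a(s')=-b(s)$ and $b(s')=-a(s)$. Hence $v$ satisfies \eqref{entry} for $s$ exactly when $\iota\Pi_{s_0,s_1}v$ satisfies it for $s'$. This proves the last assertion.
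\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
Choose one crossing direction at each seam and insert the metric of Lemma \ref{scatter} there. For large $M$ the three supports are embedded and disjoint. This defines $X_{M,\theta}$, and its curvature is $-1+O(w^2)$.

For admissible $s$ put $r_j=w\rho_j$ and
\[
a_j=\sum_{k\geq1}r_{j-k}M^{-k},\qquad b_j=-\sum_{k\geq0}r_{j+k}M^{-k}.
\]
Summation by parts shows that $(a_j,b_j)$ is the point \eqref{entry} for the $j$th shift of $s$.

Consider a geodesic arriving at crossing $j$ with coordinates $(a_j,b_j)$ relative to the side $s_j$, that is, after applying $T_{-s_jw/2}$. By Lemma \ref{scatter}, its outgoing coordinates relative to the side $s_{j+1}$ are obtained by applying $\phi_{-\theta}H_{r_j}$. It then stays within $O(w)$ of that side, and meets no perturbation before the one belonging to the next seam. We pass to the coordinates at that seam by applying $D_{-L}$. Altogether
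\begin{equation}\label{return}
(a,b,\tau)\longmapsto\Big(\frac{a+r_j}M,\ M(b+r_j),\ \tau+r_j(b-a)-\theta-L\Big),
\end{equation}
which takes $(a_j,b_j)$ to $(a_{j+1},b_{j+1})$.

After $n$ crossings we obtain a closed geodesic in the given homotopy class. It is the only one, since the curvature is negative. Formula \eqref{return} is valid to first order, so $\Lambda_\gamma=M^n$. The length is the total decrease of $\tau$ in \eqref{return}, namely
\[
n(L+\theta)+\sum_{j\bmod n}r_j(a_j-b_j)=n(L+\theta)+\sum_{j\bmod n}\sum_{k\in\Z}M^{-|k|}r_jr_{j+k}.\qedhere
\]
\end{proof}

\section{Omega results for exponential sums over closed geodesics}\label{sec:sums}

Here we show that the lengths in Theorem \ref{lengths} produce almost no cancellation along a sequence of frequencies. The constants $C,C_1$ are absolute. The induction in the first lemma is of the type used by Barvinok \cite{Bar} for partition functions.

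\begin{lem}\label{ising}
Let $n$ be even and $\Phi(s)=\sum_{i<j}c_{ij}s_is_j$, where the complex numbers $c_{ij}=c_{ji}$ satisfy $\sum_{j\neq i}|c_{ij}|\leq\eta\leq1/4$ for all $i$. Then
\[
2^{-n}\sum_{s\ \mathrm{admissible}}e^{\Phi(s)}=\tfrac13e^{\xi}+O\big(2^{-n}e^{3\eta n/2}\big),\qquad|\xi|\leq4\eta^2n .
\]
\end{lem}

\begin{proof}
Let $\mathbb E$ be the mean over all of $\{\pm1\}^n$, and put $\mathcal Z_n(f)=\mathbb E\exp(\Phi+\sum f_is_i)$. We claim that $\mathcal Z_n\neq0$ and $|\partial_{f_i}\log\mathcal Z_n|\leq1$ whenever $|f_i|+\sum_j|c_{ij}|\leq1/2$ for all $i$. Indeed,
\[
2\mathcal Z_n(f)=e^{f_n}\mathcal Z_{n-1}\big((f_i+c_{in})_i\big)+e^{-f_n}\mathcal Z_{n-1}\big((f_i-c_{in})_i\big).
\]
The induction hypothesis applies on the segment joining the two arguments. The ratio of the two terms is therefore $e^{2\kappa}$ with $|\kappa|\leq1/2$. So $\mathcal Z_n\neq0$ and $|\partial_{f_n}\log\mathcal Z_n|=|\tanh\kappa|\leq1$. The other indices follow by symmetry.

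Thus $F(z)=\log\mathbb Ee^{z\Phi}$ is holomorphic on $|z|\leq1/(2\eta)$, where $\Re F\leq n/4$. Moreover $F(0)=F'(0)=0$. By the Borel--Carath\'eodory inequality its $k$th Taylor coefficient is at most $(n/2)(2\eta)^k$ in modulus. Hence $\xi=F(1)$ satisfies the stated bound.

We detect \eqref{adm} by characters modulo $3$. The trivial character gives $e^\xi/3$. For the others we expand $e^\Phi$ in its power series and use
\[
|\mathbb E\,e^{2\pi is_j/3}|=\tfrac12,\qquad|\mathbb E\,s_je^{2\pi is_j/3}|=\tfrac{\sqrt3}2 .
\]
A monomial of $\Phi^k$ involves at most $2k$ variables. The total is therefore at most $2^{-n}\exp(3\sum_{i<j}|c_{ij}|)$.
\end{proof}

Write the length in Theorem \ref{lengths} as $\ell(s)=n(L+\theta)+w^2q(s)$. Then $|q|\leq2n$ and $\mathbb Eq=n/2+O(n/M)$, and $q-\mathbb Eq$ is a form as in Lemma \ref{ising} with row sums $O(1)$. For $0\leq\beta\leq1$ put
\[
\sigma=\sigma_\beta=\frac{\log2-\beta L}{L+w^2/2}.
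\]
Then $M^{-\beta n}e^{-\sigma\ell(s)}=2^{-n}e^{O(n/M^2)}e^{\Phi(s)}$, where the middle factor is independent of $s$ and $\Phi$ has $\eta\ll1/M$. Lemma \ref{ising} gives
\begin{equation}\label{abs}
e^{-Cn/M^2}\ll\sum_{s\text{ admissible}}M^{-\beta n}e^{-\sigma\ell(s)}\ll e^{Cn/M^2}
\end{equation}
for even $n$. Consequently
\begin{equation}\label{P}
P(\beta)=\sigma_\beta+O(M^{-2}L^{-1}).
\end{equation}

Fix $\omega\in C_c^\infty(\frac12,2)$ with $0\leq\omega\leq1$ and $\omega=1$ on $[\frac34,\frac32]$. For a large integer $K$ define
\begin{equation}\label{test}
\lambda=\frac{2\pi M^K}{w^2},\qquad N=2M^2K,\qquad
\varphi(t)=\frac1t\,\omega\Big(\frac t{NL}\Big)e^{(i\lambda-\sigma)t}.
\end{equation}
Summing over the closed geodesics of $X_{M,\theta}$, we put
\[
F_{\beta,K}(\theta)=\sum_\gamma\ell_\gamma^\sharp\Lambda_\gamma^{-\beta}\varphi(\ell_\gamma).
\]

\begin{prop}\label{large}
If $M$ is large, there is $\theta\in[0,w^4]$ such that, for each of $\beta=0$ and $\beta=1/2$, we have $|F_{\beta,K}(\theta)|>e^{-C_1K}$ for infinitely many $K$.
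\end{prop}

\begin{proof}
By Theorem \ref{lengths}, $F_{\beta,K}(\theta)=\sum_ne^{i\lambda n(L+\theta)}A_n(\theta)$, where
\[
A_n(\theta)=\frac6n\sum_{s\text{ admissible}}M^{-\beta n}\,\omega\Big(\frac{\ell(s)}{NL}\Big)e^{-\sigma\ell(s)}e^{i\lambda w^2q(s)}.
\]
Only $N/3\leq n\leq3N$ contribute, and \eqref{abs} gives $\sum_n|A_n'(\theta)|\ll Ne^{CK}$.

The $\rho_j$ are integers, so the terms of $q$ with $|k|\leq K$ disappear from the phase:
\[
e^{i\lambda w^2q(s)}=\exp\Big(2\pi i\sum_{j\bmod n}\sum_{|k|>K}M^{K-|k|}\rho_j\rho_{j+k}\Big).
\]
Up to an imaginary constant, the exponent on the right is a form with row sums $O(1/M)$. For $n=N$ the factor $\omega$ equals $1$, and Lemma \ref{ising} gives $|A_N(\theta)|\gg N^{-1}e^{-CK}$.

The mean of $F_{\beta,K}(\theta)e^{-i\lambda N(L+\theta)}$ over any subinterval $[\theta_0,\theta_0+2\pi/\lambda]$ of $[0,w^4]$ is
\[
A_N(\theta_0)+O(\lambda^{-1}Ne^{CK}).
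\]
Since $\lambda\geq M^K$, for large $M$ and $K$ the open set $\{|F_{\beta,K}|>e^{-C_1K}\}$ meets every such interval. The union of these sets over $K\geq K_0$ is thus open and dense for every $K_0$. Baire's theorem completes the proof.
\end{proof}

From now on $X=X_{M,\theta}$ with this value of $\theta$. Implied constants may depend on $X$, but the constants in the expressions $e^{CK}$ and $e^{-C_1K}$ remain absolute.

\section{Existence of resonances near the pressure line}\label{sec:trace}

This section is devoted to Theorem \ref{main}. As in \cite{GZ3,JN}, we detect resonances by testing the wave trace against an oscillating function.

Put $H=\Delta-1/4$. We use two results of Guillop\'e and Zworski, valid for surfaces which are unions of hyperbolic funnels outside a compact set. First, there are $O(R^2)$ resonances with $|\zeta|\leq R$ \cite{GZ1}. Second, for $\varphi\in C_c^\infty(0,\infty)$ we have the Poisson formula \cite{GZ2}
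\begin{equation}\label{poisson}
0\text{-tr}\int\varphi(t)\cos(t\sqrt H)\,dt=\frac12\sum_\zeta\int\varphi(t)e^{(\zeta-1/2)t}\,dt .
\end{equation}
Here resonances are counted with multiplicity, and the $0$-trace is the Hadamard finite part of the integral of the kernel over the diagonal.

We need the geometric side of \eqref{poisson} up to an arbitrary multiple of $\log\lambda$. For quantum maps a formula in this range is due to Faure \cite{Fau}. We derive what we need from the Hadamard parametrix on the universal cover $\widetilde X$, as used by B\'erard \cite{Ber}.

Let $d=d(x,y)$ be the distance on $\widetilde X$, and let $c:[0,1]\to\widetilde X$ be the geodesic from $x$ to $y$. Write the polar volume density as $J=d\,\Theta(x,y)$, so that $\Theta\geq1$. The Hadamard coefficients are $\Theta^{-1/2}v_j$, where
\begin{equation}\label{transport}
v_0=1,\qquad v_{j+1}(x,y)=-\int_0^1\tau^j\big(\Theta^{1/2}H_y\Theta^{-1/2}v_j\big)(x,c(\tau))\,d\tau .
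\end{equation}
We call a function on $\widetilde X\times\widetilde X$ \emph{tame} if it and each of its covariant derivatives are bounded by a polynomial in $d$.

\begin{lem}\label{tame}
The functions $d^2$, $\log\Theta$ and $v_j$ are tame.
\end{lem}

\begin{proof}
All derivatives of the curvature tensor $R$ are bounded. Let $Y(\tau)$ be an iterated covariant derivative of $c(\tau)$ with respect to normal coordinates at $(x,y)$. Differentiating the geodesic equation gives
\[
\nabla_\tau^2Y+R(Y,\dot c)\dot c=E .
\]
Here $E$ is a polynomial in derivatives of $R$, in $\dot c$, and in fields $Y'$, $\nabla_\tau Y'$ of lower order. Negative curvature implies $|Y|''\geq-|E|$ in the sense of distributions. As $Y(0)$ and $Y(1)$ are bounded, $\sup|Y|\ll1+\sup|E|$. The equation then bounds $\nabla_\tau^2Y$, and hence $\nabla_\tau Y$. By induction all derivatives of $c$ are polynomially bounded in $d$.

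It follows that $d^2=|\dot c|^2$ is tame. So is the function $U=-\Delta_y(d^2/2)-2=d\,\partial_d\log\Theta$, which vanishes on the diagonal. Therefore
\[
\log\Theta(x,y)=\int_0^1U(x,c(\tau))\,\frac{d\tau}\tau
\]
is tame. The claim for $v_j$ follows from \eqref{transport}.
\end{proof}

\begin{prop}\label{trace}
Fix $A>0$ and $\sigma\in\mathbb R$. Let $\varphi(t)=\psi(t)e^{(i\lambda-\sigma)t}$, where $\psi$ is supported in $[1,A\log\lambda]$, and $\psi$ and each of its derivatives are bounded uniformly in $\lambda$. Then, as $\lambda\to\infty$,
\begin{multline*}
\sum_\zeta\int\varphi(t)e^{(\zeta-1/2)t}dt=\sum_\gamma\frac{\ell_\gamma^\sharp\,\varphi(\ell_\gamma)}{\Lambda_\gamma^{1/2}-\Lambda_\gamma^{-1/2}}\\
+O\Big(\lambda^{-1/2}\Big(1+\sum_{\ell_\gamma\leq A\log\lambda}\ell_\gamma^\sharp\Lambda_\gamma^{-1/2}e^{-\sigma\ell_\gamma}\Big)\Big).
\end{multline*}
\end{prop}

\begin{proof}
Below $B$ is as large as we please. On $\widetilde X$, for $t>0$,
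\[
\frac{\sin(t\sqrt H)}{\sqrt H}(x,y)=\Theta^{-1/2}\sum_{j\leq n}v_j\chi_j+\mathcal R_n,\qquad
\chi_j=\frac{(t^2-d^2)_+^{j-1/2}}{2\sqrt\pi\,4^j\,\Gamma(j+1/2)}.
\]
The remainder has zero initial data and solves $(\partial_t^2+H_y)\mathcal R_n=-\chi_nH_y(\Theta^{-1/2}v_n)$. By Lemma \ref{tame} the source has polynomially bounded derivatives up to order $n-1$. It is supported in a ball of area $O(e^{C_Xt})$. Duhamel's formula and Sobolev embedding give $\partial_t^k\mathcal R_n\ll_ne^{C_X't}$ for $k\leq n-4$, with $C_X'$ independent of $n$.

Let $k(x,y)$ be the kernel of $\int\varphi(t)\cos(t\sqrt H)dt$ on $\widetilde X$. It vanishes for $d>A\log\lambda$, and it is obtained by integrating the last display against $-\varphi'$. For large $n$, integration by parts shows that $\mathcal R_n$ contributes $O(\lambda^{-B})$. In the other terms only the endpoint $t=d$ contributes more than this. Hence $k(x,x)\ll\lambda^{-B}$, and for $d\geq1$ the endpoint expansion gives
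\begin{equation}\label{kernel}
k(x,y)=\lambda^{1/2}J^{-1/2}e^{(i\lambda-\sigma)d}\Big(\frac{e^{-i\pi/4}}{2\sqrt{2\pi}}\,\psi(d)+\frac{b(x,y)}\lambda\Big)+O(\lambda^{-B}).
\end{equation}
Here $b$ and its derivatives are bounded by powers of $\log\lambda$.

The kernel on $X$ is $\sum_\gamma k(x,\gamma y)$, summed over deck transformations. The function $k(x,x)$ is constant outside a subset of $X$ of area $\lambda^{O(1)}$, so the identity contributes negligibly to the $0$-trace. We group the other terms into conjugacy classes. Each gives the integral of $k(x,\gamma x)$ over a cylinder whose core has length $\ell^\sharp_\gamma$. On our surface $d(x,\gamma x)\geq\ell_\gamma\geq1$.

Use Fermi coordinates $(r,z)$ about the core, and put $f(r,z)=d(x,\gamma x)$. This function is convex in $z$, with $f(r,0)=\ell_\gamma$ and $f_z(r,0)=0$. Let $\mathcal K$ be the curvature, and let $Y$ be the normal Jacobi field with $Y(0)=Y(\ell_\gamma)=1$. The second variation formula gives
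\begin{equation}\label{hess}
f_{zz}(r,0)=\int_0^{\ell_\gamma}(Y'^2-\mathcal KY^2)=Y'(\ell_\gamma)-Y'(0)=\frac{\Lambda_\gamma+\Lambda_\gamma^{-1}-2}{J(x,\gamma x)}.
\end{equation}
The first expression is $\gg1$, uniformly in $\gamma$ and $r$.

By Lemma \ref{tame} there is a negative power $z_0$ of $\log\lambda$ such that $f_{zz}$ and $Je^{2\sigma f}$ vary by bounded factors on $|z|\leq z_0$. By convexity $|f_z|\gg z_0$ for $|z|\geq z_0/2$. Comparison with constant curvature shows that $f\leq A\log\lambda$ forces $|z|\ll\log\lambda$. The relevant parts of all the cylinders thus have total area $\lambda^{O(1)}$. Consequently the error term in \eqref{kernel} is negligible. So is the region $|z|\geq z_0/2$, where each integration by parts along $\nabla f$ gains $\lambda^{-1}$ and loses only powers of $\log\lambda$.

On $|z|\leq z_0$ we apply stationary phase in $z$. By \eqref{hess} the factor $J$ cancels, and for each $r$ we obtain
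\[
\frac{e^{(i\lambda-\sigma)\ell_\gamma}}{2(\Lambda_\gamma^{1/2}-\Lambda_\gamma^{-1/2})}\Big(\psi(\ell_\gamma)+O\big(\lambda^{-1}(\log\lambda)^{O(1)}\big)\Big).
\]
It remains to integrate over $r$, sum over $\gamma$, and use \eqref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta=1/2$ and apply Proposition \ref{trace} to the function \eqref{test}. By \eqref{abs}, and since $\Lambda_\gamma\geq M^{N/3}$ on the support of $\varphi$,
\begin{equation}\label{compare}
\sum_\zeta\int\varphi(t)e^{(\zeta-1/2)t}dt=F_{1/2,K}(\theta)+O\big(M^{-K/2}e^{CK}\big).
\end{equation}

Suppose that all but finitely many resonances satisfy $\Re\zeta\leq\frac12+\sigma-3M^{-2}$. Each exception contributes $O(\lambda^{-1})$ to the left side, by repeated integration by parts. On the support of $\varphi$ we have $t\geq M^2KL$. Three integrations by parts therefore bound each remaining term by
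\[
O\big(M^{-3K}(1+|\zeta+i\lambda|)^{-3}\big).
\]
By the counting bound, the left side of \eqref{compare} is $O(\lambda^{-1}+\lambda^2M^{-3K})=O(M^{-K})$. For large $M$ this contradicts Proposition \ref{large}. Hence $G(X)\geq\frac12+\sigma_{1/2}-3M^{-2}$, and the theorem follows from \eqref{P}.
\end{proof}

\section{Omega results in the prime geodesic theorem}\label{sec:closed}

We finish with the proof of Theorem \ref{closed}. Here $\beta=0$, so $\sigma=\sigma_0\sim\log2/L$. The funnels of $X_M$ have the metric $dr^2+f(r)^2d\vartheta^2$, where $\vartheta\in\mathbb R/2\pi\Z$ and $f(r)=(L/\pi)\cosh r$. Let $X'\subset X$ be obtained by cutting them off at $r=1/L$. It has convex boundary, and it contains the perturbation and all closed geodesics of $X$.

\begin{lem}\label{closing}
Every closed orientable surface of genus $\mathfrak g\geq4$ has a negatively curved metric $g$ which contains $X'$ isometrically and has entropy at most $P(0)+M^{-2}L^{-1}$.
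\end{lem}

\begin{proof}
Define $r_0$ by $1+r_0=f(1/L)+3/4$, and let $\kappa>0$ be small. We continue $f$ beyond $1/L$, with $f''>0$, so that
\[
f(r)=\kappa^{-1}\sinh\kappa(r+r_0)\qquad(r\geq1).
\]
This is possible because the slope of the chord over $[1/L,1]$ is close to $3/4$, which lies strictly between $f'(1/L)\approx1/\pi$ and $f'(1)\approx1$. Take a fixed closed hyperbolic surface of genus $\mathfrak g-2$ with three marked points, and multiply its lengths by $1/\kappa$. Remove the discs of radius $1+r_0$ about these points, and glue in the pair of pants $\{r\leq1\}$. This defines $g$.

Let $v(R)$ be the largest area of a ball of radius $R$ in the universal cover. Suppose that $1\leq R\leq c/\kappa$, with $c$ small. A ball of radius $R$ may lie in the region of curvature $-\kappa^2$, and then its area is $O(R^2)$. Otherwise it lies within distance $2R+1$ of a lift of $X'$, in a collar where $f(r)\ll1+r$. The nearest point projection to this convex lift does not increase distances. Moreover, the area of balls in the lift has exponential growth rate $P(0)$, the critical exponent of the convex cocompact group $\pi_1(X')$. Hence, for every $\e'>0$,
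\[
v(R)\ll_{\e'}R^2e^{(P(0)+\e')R}\qquad(1\leq R\leq c/\kappa),
\]
uniformly in $\kappa$.

A maximal $1$-separated subset of a ball of radius $R$ has at most $2v(R+1)$ points. So $v(R-1+R')\leq2v(R+1)v(R')$ for $R'\geq1$. The entropy is the growth rate of $v$ by Manning's theorem \cite{Man}, and is thus at most $\log(2v(R+1))/(R-1)$. We choose first $\e'$, then $R$, and then $\kappa$.
\end{proof}

The new closed geodesics might cancel those of $X'$. We prevent this by averaging over a further parameter.

\begin{proof}[Proof of Theorem \ref{closed}]
Let $0\leq\xi\leq1$ be smooth, with $\xi=0$ on $X'$ and $\xi=1$ outside $\{r<1\}$. For $0\leq u\leq u_0$, with $u_0$ small, the metrics $g_u=(1+u\xi)^2g$ have negative curvature. Their entropies are at most that of $g$. By \eqref{P} they therefore satisfy
\begin{equation}\label{entropy}
h\leq\sigma+CM^{-2}L^{-1}.
\end{equation}
Let $F_K(u)=\sum_\gamma\ell_\gamma^\sharp\varphi(\ell_\gamma)$, summed over the closed geodesics of $g_u$, with $\varphi$ as in \eqref{test}. The classes which can be homotoped into $X'$ contribute exactly $F_{0,K}(\theta)$.

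A curve in any other class leaves $\{r\leq2\}$. It therefore has length at least some fixed $c_0>0$ in the region where $\xi=1$. The length $\ell(u)$ of the geodesic in such a class is a minimum of affine functions of $u$ with slopes at least $c_0$. So it is concave and $\ell'(u)\geq c_0$. For any interval $I\subset[0,u_0]$, the first derivative test gives
\[
\int_I\omega\Big(\frac{\ell(u)}{NL}\Big)e^{(i\lambda-\sigma)\ell(u)}du\ll\lambda^{-1}e^{-\sigma\ell(0)}.
\]
Only classes with $\ell(0)\leq2NL=4M^2KL$ occur, and by \eqref{entropy} the sum of $e^{-\sigma\ell(0)}$ over them is $O(e^{CK})$. Thus
\[
\frac1{|I|}\int_IF_K(u)\,du=F_{0,K}(\theta)+O_I\big(M^{-K}e^{CK}\big).
\]
By Proposition \ref{large} and Baire's theorem there is a $u$ such that
\begin{equation}\label{final}
|F_K(u)|>\tfrac12e^{-C_1K}\qquad\text{for infinitely many }K .
\end{equation}

Suppose that for this metric
\[
E(t)=\Psi(t)-\sum_jp_j(t)e^{\zeta_jt}\ll e^{(\sigma-3M^{-2})t}.
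\]
In $F_K(u)=\int\varphi\,d\Psi$ the finitely many smooth terms contribute $O(\lambda^{-1})$, by repeated integration by parts. Hence
\[
F_K(u)=-\int\varphi'(t)E(t)\,dt+O(\lambda^{-1})\ll\lambda M^{-3K}+\lambda^{-1}\ll M^{-K},
\]
which contradicts \eqref{final} for large $M$. Finally, \eqref{entropy} gives $\sigma-3M^{-2}>(1-\e)h$ when $M$ is large in terms of $\e$. This proves the theorem.
\end{proof}

\end{document}
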